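\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}
\usepackage[a4paper,width=15.5cm]{geometry}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large Minimal Fine-Tuning from Non-Universal Gaugino Masses}

\vspace{1.2cm}
{\bf Abstract}
\end{center}
We show that supersymmetric $SU(4)_c\times SU(2)_L\times SU(2)_R$ without C-parity attains the
smallest values of the fine-tuning parameters $\Delta_{EW}$ and $\Delta_{HS}$ that are possible for a
given higgsino mass $\mu$. Using the one-loop renormalization group equations, we construct a family
of solutions with vanishing GUT scale Higgs soft masses on which the stop, wino and bino contributions
to the minimization condition all vanish. Every remaining term is smaller than $\mu^2$, so that
$\Delta_{HS}\simeq\Delta_{EW}=2\mu^2/M_Z^2$, with an average stop mass as large as $25\mu$. For
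$\mu=200$ GeV both parameters are below 10, with a 3.0 TeV light stop, a 5.1 TeV gluino and
$m_h=124.3\pm1.2$ GeV. Both stay below 30 for a light stop as heavy as 5.3 TeV, or 4.2 TeV if the
two-loop QCD tadpole is also counted. These masses exceed the upper bound of 3--3.5 TeV inferred from
scans. The ratios of the soft parameters must be accurately correlated, which neither measure penalizes.

\newpage

\section{Introduction \label{intro}}

The Higgs boson observed by ATLAS and CMS \cite{higgs} has a mass of 125 GeV, and searches at the Large
Hadron Collider (LHC) now reach stop masses of about 1.2 TeV and gluino masses above 2 TeV
\cite{ATLASrev}. In the Minimal Supersymmetric Standard Model (MSSM) both facts point to soft
supersymmetry breaking (SSB) terms far above $M_Z$. The resulting little hierarchy problem is commonly
quantified by two parameters, $\Delta_{EW}$ at the electroweak scale and $\Delta_{HS}$ at the high scale
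\cite{Baer:2012mv,RNS1,RNS2}.

It has long been known that a wino heavier than the gluino at the GUT scale can cancel the running of
$m_{H_u}^2$ \cite{nugm}. In ref.~\cite{GNS} Gogoladze, Nasir and Shafi implemented this idea in the
$SU(4)_c\times SU(2)_L\times SU(2)_R$ (4-2-2) model \cite{PS} with C-parity. Their scan reached
$\Delta_{EW}\approx10$ and $\Delta_{HS}\approx20$, and their best benchmark point has
$(\Delta_{EW},\Delta_{HS})=(15.4,\,51.3)$ with a 1.04 TeV stop. An $SO(10)$ version gave about
$(10,\,40)$ \cite{GNS2}. The lowest values known to us were found in ref.~\cite{SUGRA19}, where 19 GUT
scale parameters were varied and the importance of a small $m_{H_u}(M_{GUT})$ was stressed. That scan
reached $(5.2,\,6.4)$, but with a 0.89 TeV stop and a 104 GeV chargino, both below the present limits.
If only $\Delta_{EW}$ is required to be small, heavier stops are allowed, and scans of several models
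give $m_{\tilde t_1}\lesssim 3$--$3.5$ TeV for $\Delta_{EW}<30$ \cite{bounds}.

In this paper we solve for the minimum analytically. Neither measure can lie below the contribution of
the $\mu$ term. We show that in the 4-2-2 model without C-parity, for $\tan\beta=30$ and an average stop
mass $M_S$ in the range
\begin{equation}
3.6\ {\rm TeV}\le M_S\le 8.8\ {\rm TeV},\qquad 20\le M_S/\mu\le 25,
\label{range}
\end{equation}
there are solutions that saturate both lower bounds at once,
\begin{equation}
\Delta_{EW}=\frac{2\mu^2}{M_Z^2},\qquad
\Delta_{HS}=\frac{2\mu^2(M_{GUT})}{M_Z^2}=(1\pm0.03)\,\Delta_{EW}.
\label{main}
\end{equation}
The Higgs mass varies between 123 and 126 GeV over this range. That the two stop tadpoles are suppressed
by a large $A_t$ and a split stop spectrum was noticed in refs.~\cite{RNS1,RNS2}. What is new here is
that their zeros can be reached together with those of the wino and bino tadpoles, and with
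$m_{H_u}^2\approx0$ at both ends of the running, from 4-2-2 boundary conditions. The solutions have
$M_2\gtrsim7$ TeV, outside the ranges scanned in refs.~\cite{GNS,SUGRA19}.

The paper is arranged as follows. Section \ref{lhp} locates the zeros of the loop corrections, and
Section \ref{ft} defines the two measures. The model and its renormalization group equations (RGEs) are
given in Section \ref{model}, and the inputs and method in Section \ref{proc}. Section \ref{results}
contains the solutions and their properties, and we conclude in Section \ref{conclusions}.

\section{Little Hierarchy Problem in the MSSM \label{lhp}}

The minimum of the loop corrected Higgs potential satisfies
\begin{equation}
\frac{M_Z^2}{2}=\frac{(m_{H_d}^2+\Sigma_d^d)-(m_{H_u}^2+\Sigma_u^u)\tan^2\beta}{\tan^2\beta-1}-\mu^2 .
\label{ewsb}
\end{equation}
We evaluate it at $M_S=\sqrt{m_{Q_3}m_{U_3}}$, using running $\overline{DR}$ parameters. A particle $k$
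with $n_k$ real degrees of freedom, counted as negative for fermions, contributes
\begin{equation}
\Sigma_u^u(k)=\frac{M_S^2}{16\pi^2}\,\sigma(k),\qquad
\sigma(k)=\frac{n_k}{2}\,f(x_k)\,\frac{\partial m_k^2}{\partial|H_u^0|^2},\qquad f(x)=x(\ln x-1),
\label{sig}
\end{equation}
where $x_k=m_k^2/M_S^2$. Note that $f({\rm e})=0$ for ${\rm e}=2.718\ldots$, and that $|f|\le1$ for
$x\le3.59$.

We are interested in large $\tan\beta$ and $\mu,M_Z\ll M_S$, with $m_{Q_3}>m_{U_3}$. Expanding the mass
eigenvalues to first order in $|H_u^0|^2$ gives
\begin{eqnarray}
\sigma(\tilde t_1)&=&3f(x_{U_3})\left[y_t^2(1-a)-\tfrac13g'^2\right],\qquad
a\equiv\frac{A_t^2}{m_{Q_3}^2-m_{U_3}^2},\label{st1}\\
\sigma(\tilde t_2)&=&3f(x_{Q_3})\left[y_t^2(1+a)-\tfrac14g^2+\tfrac1{12}g'^2\right],\label{st2}\\
\sigma(\widetilde W^\pm)&=&2\sigma(\widetilde W^0)=-2g^2f(x_{\widetilde W}),\qquad
\sigma(\widetilde B)=-g'^2f(x_{\widetilde B}),\label{sw}\\
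\sigma(\phi)&=&\tfrac12N_c\,(g'^2{\cal Y}-g^2T_3)\,f(x_\phi).\label{sd}
\end{eqnarray}
Here $\phi$ is any other heavy complex scalar, including the components of $H_d$, with hypercharge
${\cal Y}$, isospin $T_3$ and $N_c$ colors.

Let $\bar M_a$ denote the gaugino masses at $M_S$, and suppose that
\begin{equation}
m_{Q_3}=\bar M_2=\bar M_1={\rm e}\,m_{U_3},\qquad a=1-\frac{g'^2}{3y_t^2}.
\label{null}
\end{equation}
Then $x_{Q_3}=x_{\widetilde W}=x_{\widetilde B}={\rm e}$, and the bracket in Eq.~(\ref{st1}) is zero. The
contributions of $\tilde t_1$, $\tilde t_2$, $\tilde b_L$, the winos and the bino therefore vanish one
by one, whatever the value of $M_S$. Only the $D$-terms of Eq.~(\ref{sd}) survive. It remains to find
out whether Eq.~(\ref{null}) can follow from a unified model in which $\Delta_{HS}$ is also small.

\section{Fine-Tuning Constraints \label{ft}}

\subsection{Electroweak Scale Fine-Tuning}

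Following refs.~\cite{Baer:2012mv,RNS2}, let $C_i$ be the magnitudes of the separate terms on the right
of Eq.~(\ref{ewsb}). These are $C_\mu=\mu^2$, $C_{H_d}=|m_{H_d}^2|/(\tan^2\beta-1)$,
$C_{H_u}\simeq|m_{H_u}^2|$, and one term for each one-loop contribution. As is customary, the sfermions
of each of the two light families are summed into a single term \cite{RNS2,DEW}. Then
\begin{equation}
\Delta_{EW}=\frac{\max_iC_i}{M_Z^2/2}\ \ge\ \frac{2\mu^2}{M_Z^2}.
\label{dew}
\end{equation}
This is the definition used in refs.~\cite{GNS,GNS2,SUGRA19}. More recent work \cite{DEW} adds the
two-loop ${\cal O}(\alpha_t\alpha_s)$ tadpole as a further term, which we treat in Section \ref{two}.

\subsection{High Scale Fine-Tuning}

Each of $m_{H_u}^2$, $m_{H_d}^2$ and $\mu^2$ is now split into its value at $M_{GUT}$ and its change
under the running, for instance $m_{H_u}^2=m_{H_u}^2(M_{GUT})+\delta m_{H_u}^2$. If $B_i$ are the
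magnitudes of the resulting terms in Eq.~(\ref{ewsb}), loop contributions included, then
\begin{equation}
\Delta_{HS}=\frac{\max_iB_i}{M_Z^2/2}\ \ge\ \frac{2\mu^2(M_{GUT})}{M_Z^2}.
\label{dhs}
\end{equation}
The inequalities (\ref{dew}) and (\ref{dhs}) hold in any model that reduces to the MSSM.

\section{The Model \label{model}}

In the 4-2-2 model the matter fields lie in $(4,2,1)$ and $(\bar4,1,2)$, and the Higgs doublets in
$(1,2,2)$. We denote their SSB masses at $M_{GUT}$ by $m_L$, $m_R$ and $m_H$, and take the first two to
be family universal. The gaugino masses are $M_3$, $M_2$ and $M_{2R}$, with
$M_1=\frac35M_{2R}+\frac25M_3$. There is one trilinear coupling $A_0$, and Yukawa unification is not
imposed. C-parity would require $m_L=m_R$ and $M_{2R}=M_2$. The gauge symmetry does not, and models
without it have been studied before (see, e.g., ref.~\cite{AtoZ}). We drop C-parity and set $m_H=0$,
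which leaves
\begin{equation}
m_L,\ m_R,\ M_1,\ M_2,\ M_3,\ A_0,\ \tan\beta,\ \mu .
\end{equation}
The hypercharge trace ${\rm Tr}\,({\cal Y}m^2)$ vanishes at $M_{GUT}$, and hence at all scales at one loop.

Let $g_G$ be the unified coupling, $s=g_G^2\ln(M_{GUT}/Q)/8\pi^2$, and $Y_f=y_f^2/g_G^2$ for
$f=t,b,\tau$. The gauge couplings and gaugino masses scale with
\begin{equation}
z_a=\frac{g_a^2}{g_G^2}=\frac1{1+b_as},\qquad b_a=\left(\tfrac{33}5,\,1,\,-3\right).
\end{equation}
The other one-loop RGEs \cite{primer} can be written as
\begin{eqnarray}
\frac{d\ln Y_f}{ds}&=&\sum_ac_a^fz_a-\sum_{f'}N_{ff'}Y_{f'},\label{rgy}\\
A_f&=&A_0-\xi_f-\sum_{f'}N_{ff'}\int_0^sY_{f'}A_{f'}\,ds,\qquad \xi_f=s\sum_ac_a^fz_aM_a,\label{rga}\\
X_f&=&m_L^2+m_R^2+m_H^2+G_f-\sum_{f'}N_{ff'}J_{f'}+A_f^2,\qquad J_f=\int_0^sY_fX_f\,ds .\label{rgx}
\end{eqnarray}
Here $X_f$ is $A_f^2$ plus the three squared soft masses at the corresponding Yukawa vertex,
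$G_f=\sum_ac_a^fM_a^2(1-z_a^2)/b_a$, and
\begin{equation}
c^t=\left(\tfrac{13}{15},3,\tfrac{16}3\right),\quad c^b=\left(\tfrac7{15},3,\tfrac{16}3\right),\quad
c^\tau=\left(\tfrac95,3,0\right),\quad N=\begin{pmatrix}6&1&0\\1&6&1\\0&3&4\end{pmatrix}.
\end{equation}
The individual scalar masses are
\begin{align}
m_{H_u}^2&=m_H^2+G_H-3J_t, & m_{H_d}^2&=m_H^2+G_H-3J_b-J_\tau,\nonumber\\
m_{Q_3}^2&=m_L^2+G_Q-J_t-J_b, & m_{\ell_3}^2&=m_L^2+G_H-J_\tau,\nonumber\\
m_{U_3}^2&=m_R^2+G_U-2J_t, & m_{E_3}^2&=m_R^2+G_E-2J_\tau,\label{masses}\\
m_{D_3}^2&=m_R^2+G_D-2J_b, &&\nonumber
\end{align}
with the $J$'s omitted for the light families. The gauge terms are
$G_\phi=\sum_a2C_a(\phi)M_a^2(1-z_a^2)/b_a$, where $C_a$ are the quadratic Casimirs.

The top sector can be integrated in closed form, in the manner of ref.~\cite{analytic}. Let $s_*$ be the
value of $s$ at $M_S$, and define
\begin{equation}
P(s)=\exp\Big(-6\int_s^{s_*}Y_t\,ds\Big),\quad \rho=1-P(0),\quad
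\hat\xi=\xi_t+\int_0^sY_bA_b\,ds,\quad \hat G=G_t-J_b .
\end{equation}
For $m_H=0$, and with $\alpha=A_0-\hat\xi$, Eqs.~(\ref{rga}) and (\ref{rgx}) are solved by
\begin{equation}
A_t=\alpha-\frac1P\int_0^s\alpha\,dP,\qquad
6J_t=\frac1P\int_0^s(m_L^2+m_R^2+\hat G+\alpha^2)\,dP-\Big(\frac1P\int_0^s\alpha\,dP\Big)^2,
\end{equation}
as one verifies by differentiating and using $dP=6Y_tP\,ds$. Write $\langle\cdot\rangle$ and ${\rm Var}$
for the mean and variance on $[0,s_*]$ with the weight $dP/\rho$. At $s=s_*$ we obtain
\begin{eqnarray}
A_0&=&\langle\hat\xi\rangle+\frac{A_t+\hat\xi(s_*)-\langle\hat\xi\rangle}{1-\rho},\label{a0}\\
\frac{6J_t}{\rho}&=&m_L^2+m_R^2+\langle\hat G\rangle+{\rm Var}\,\hat\xi
+\frac{\big(A_t+\hat\xi(s_*)-\langle\hat\xi\rangle\big)^2}{1-\rho}.\label{master}
\end{eqnarray}
By Eq.~(\ref{rgy}), $Y_tP\propto\exp\int(\sum_a c^t_az_a-Y_b)\,ds$. The weight thus depends on the top
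Yukawa coupling only through its small effect on $Y_b$, and $\rho$ is proportional to $y_t^2(M_S)$.

\section{Procedure and Phenomenological Constraints \label{proc}}

No scan or spectrum generator is used. The numbers below follow from closed formulas and five-point
quadrature, and we list the intermediate values needed to check them.

We start from the Standard Model (SM) couplings at $M_Z$ given in ref.~\cite{Antusch} for
$M_t=172.4\pm0.7$ GeV and $m_h=125.2$ GeV. Integrating the two-loop SM RGEs \cite{Buttazzo} up to
${\rm e}^4M_Z\simeq5$ TeV gives Table \ref{tabsm}.

\begin{table}[h]\centering
\begin{tabular}{|c|ccccc|}\hline
$\ln(Q/M_Z)$&0&1&2&3&4\\\hline
$g'^2$&0.1276&0.1291&0.1306&0.1321&0.1336\\
$g^2$&0.4237&0.4169&0.4102&0.4038&0.3976\\
$g_3^2$&1.470&1.296&1.159&1.048&0.957\\
$g_t^2$&0.935&0.832&0.750&0.684&0.628\\
$\lambda$&0.2793&0.2387&0.2056&0.1779&0.1542\\
$-d\lambda/d\ln Q$&0.0451&0.0364&0.0302&0.0255&0.0219\\\hline
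\end{tabular}
\caption{Running SM couplings. Here $g_t$ is the SM top Yukawa coupling, and the potential is
$\frac\lambda2(|H|^2-v^2)^2$.}
\label{tabsm}
\end{table}

For the spectrum found below, the one-loop thresholds of ref.~\cite{BGSS} give
$(g_1^2,g_2^2,g_3^2)=(0.223,\,0.399,\,0.957)$ in the MSSM at $M_S=5$ TeV. They lower the top Yukawa
coupling by 1.4\%, so that $y_t^2=0.611$. We adopt
\begin{equation}
g_G^2=0.47,\qquad s_*=\tfrac16,\qquad (Y_t,Y_b,Y_\tau)(s_*)=(1.30,\,0.30,\,0.20),
\label{inputs}
\end{equation}
where the last two entries correspond to $\tan\beta=30$. Then
$z_a(s_*)=(\frac{10}{21},\frac67,2)$ and $M_{GUT}\simeq7\times10^{15}$ GeV, and the three gauge couplings
are reproduced to 1\%. At the other values of $M_S$ in Eq.~(\ref{range}) we keep $g_G$ and $s_*$ fixed and
let $y_t$ run. The mismatch in $g_3$ is then below 2.5\%, within the 3--4\% allowed for GUT thresholds in
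ref.~\cite{GNS}. The gauge terms at $s_*$ are
\begin{equation}
G_\phi=\tfrac83M_3^2\,[\text{color triplets}]+0.3980\,M_2^2\,[\text{doublets}]+0.1406\,{\cal Y}^2M_1^2 .
\label{gphi}
\end{equation}

We require electroweak symmetry breaking, non-negative squared scalar masses at $M_{GUT}$, a neutralino
as the lightest superpartner, and $123\ {\rm GeV}\le m_h\le127$ GeV as in ref.~\cite{GNS}. Collider, flavor
and dark matter constraints are discussed in Section \ref{bench}.

\section{Results \label{results}}

\subsection{The Model with C-Parity}

We first identify what limits the model of ref.~\cite{GNS}. There $m_H$ equals the sfermion mass $m_0$,
so that $\Delta_{HS}\ge2m_0^2/M_Z^2$. For their best benchmark point this gives 51, which is the value they
find.

Releasing $m_H$ is not sufficient. A small $\Delta_{HS}$ requires $|\delta m_{H_u}^2|\ll M_S^2$, that is
$3J_t\simeq G_H$. For $m_L=m_R$, Eqs.~(\ref{masses}) and (\ref{gphi}) then give the sum rule
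\begin{equation}
m_{Q_3}^2-m_{U_3}^2=0.531M_2^2-0.047M_1^2-J_b\le0.514M_2^2 .
\end{equation}
We have used $J_b\ge0$ and $M_1\ge\frac35M_2$, which follows from C-parity for positive gaugino masses.
With $R=m_{Q_3}/m_{U_3}>1$ this reads $x_{\widetilde W}\ge1.43\,(R-1/R)$, in conflict with
Eq.~(\ref{null}).

Let $c$ be the largest of $|\sigma(\tilde t_{1,2})|$ and $|\sigma(\widetilde W^\pm)|$. If $R\ge2.59$, then
$x_{\widetilde W}\ge3.15$ and Eq.~(\ref{sw}) gives $c\ge0.37$. If $R\le2.59$, we use the fact that the
brackets in Eqs.~(\ref{st1}) and (\ref{st2}) add up to 1.088 for any $A_t$. Thus
\begin{equation}
1.088\le\frac c3\left(\frac1{|f(1/R)|}+\frac1{|f(R)|}\right)\le\frac c3\,(1.33+7.99),
\end{equation}
or $c\ge0.35$. In either case $\Delta_{EW}\gtrsim0.53\,(M_S/{\rm TeV})^2$. With C-parity, therefore, the
bound (\ref{dew}) cannot be saturated for $M_S\gtrsim21\mu$.

\subsection{The Solution without C-Parity}

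We now set $m_H=0$ and impose Eq.~(\ref{null}). In units where $M_2=1$, and with $r=M_3/M_2$, the
conditions are
\begin{equation}
M_1=\tfrac95,\quad m_{Q_3}^2=\tfrac{36}{49},\quad m_{U_3}^2=0.0994,\quad A_t=-0.767,\quad M_S^2=0.2703 .
\label{targets}
\end{equation}
Since $\mu^2<7\times10^{-4}$ in these units, we first solve for $m_{H_u}^2=0$ and restore its exact value
afterwards. This fixes $J_t=G_H/3=0.1706$, and Eq.~(\ref{masses}) gives
\begin{equation}
m_R^2=0.2382-\tfrac83r^2,\qquad m_L^2=0.4947+J_b-\tfrac83r^2 .
\label{mlr}
\end{equation}
Equation (\ref{a0}) determines $A_0$. The only unknown left is $r$, and the only condition left is
Eq.~(\ref{master}).

The bottom and tau Yukawa couplings enter this condition through small terms, which we include by
iteration. The converged solution is displayed in Table \ref{tabrg}. It can be checked directly by
substituting into Eqs.~(\ref{rgy})--(\ref{rgx}) and integrating the polynomial through the five nodes.
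For example, Boole's rule applied to $Y_tX_t$ returns $J_t=0.1703$, against the required 0.1706.

\begin{table}[t]\centering
\begin{tabular}{|c|ccccc|}\hline
$24s$&0&1&2&3&4\\\hline
$Y_t$&0.526&0.669&0.837&1.041&1.300\\
$Y_b$&0.072&0.100&0.141&0.202&0.300\\
$Y_\tau$&0.124&0.145&0.165&0.184&0.200\\
$P$&0.423&0.490&0.591&0.747&1\\\hline
$-A_t$&0.278&0.460&0.591&0.688&0.767\\
$-A_b$&0.278&0.474&0.655&0.835&1.030\\
$-A_\tau$&0.278&0.491&0.647&0.761&0.837\\\hline
$X_t$&0.472&0.932&1.213&1.355&1.423\\
$X_b$&0.472&0.943&1.382&1.829&2.344\\
$X_\tau$&0.472&1.183&1.690&2.050&2.268\\\hline
$J_t$&0&0.0181&0.0522&0.1028&0.1706\\
$J_b$&0&0.0026&0.0084&0.0198&0.0414\\
$J_\tau$&0&0.0048&0.0142&0.0279&0.0454\\\hline
\end{tabular}
\caption{The solution of the RGEs for the parameters of Eqs.~(\ref{inputs}) and (\ref{sol}), in units
where $M_2=1$.}
\label{tabrg}
\end{table}

Boole's rule assigns the weights $(0.030,\,0.202,\,0.114,\,0.479,\,0.175)$ to the nodes in
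$\langle\cdot\rangle$. Keeping the explicit dependence on $r$, we find
\begin{align}
\hat\xi(s_*)&=1.778\,r+0.533, & \langle\hat\xi\rangle&=0.941\,r+0.369,\nonumber\\
{\rm Var}\,\hat\xi&=0.266\,r^2+0.136\,r+0.019, &
\langle\hat G\rangle+J_b(s_*)&=2.530\,r^2+0.824 .
\end{align}
Equation (\ref{master}) becomes
\begin{equation}
\frac{1.024}{\rho}=1.576+0.136\,r-2.538\,r^2+\frac{(0.603-0.837\,r)^2}{1-\rho}.
\label{quad}
\end{equation}
The right side decreases strictly on $0\le r\le0.7$. For every $\rho$ between 0.50 and 0.65 there is a
simple root, which moves from $r=0.13$ to $r=0.36$, and $m_R^2\ge0$ for $\rho\le0.60$. At $M_S=5$ TeV we
have $\rho=0.577$, and
\begin{equation}
\frac{M_3}{M_2}=0.267,\quad\frac{M_1}{M_2}=1.8,\quad\frac{m_L^2}{M_2^2}=0.346,\quad
\frac{m_R^2}{M_2^2}=0.048,\quad\frac{A_0}{M_2}=-0.278 .
\label{sol}
\end{equation}
Over the range (\ref{range}), $\rho$ falls from 0.593 to 0.552 and $r$ from 0.29 to 0.23, so $m_L^2$ and
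$m_R^2$ are positive throughout. The slope of the right side of Eq.~(\ref{quad}) at the root is about
$-2.7$. Any value of $m_{H_u}^2$ in $[-\mu^2,\mu^2]$ is therefore obtained by changing $r$ by less than
0.001, and Eq.~(\ref{ewsb}) can be satisfied exactly.

\subsection{The Values of $\Delta_{EW}$ and $\Delta_{HS}$}

The remaining masses follow from Eq.~(\ref{masses}) and Table \ref{tabrg}:
\begin{center}
\begin{tabular}{|c|cccc|ccccc|}\hline
&$D_3$&$\ell_3$&$E_3$&$H_d$&$Q_{1,2}$&$U_{1,2}$&$D_{1,2}$&$\ell_{1,2}$&$E_{1,2}$\\\hline
$x$&0.76&3.01&1.53&1.27&3.50&1.63&1.07&3.17&1.86\\
$f(x)$&$-0.97$&0.30&$-0.88$&$-0.97$&0.89&$-0.83$&$-1.00$&0.49&$-0.70$\\\hline
\end{tabular}
\end{center}
All of them are positive and have $|f|\le1$. The least favorable case is $M_S=25\mu$, for which
$M_S^2/16\pi^2=3.96\,\mu^2$, and Eq.~(\ref{sd}) gives
\begin{center}
\begin{tabular}{|c|ccccccc|}\hline
&$\tilde b_R$&$\tilde\nu_\tau$&$\tilde\tau_L$&$\tilde\tau_R$&$H,A$&$H^\pm$&light family\\\hline
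$\Sigma_u^u/\mu^2$&$-0.26$&$-0.16$&0.08&$-0.23$&0.51&$-0.26$&0.10\\\hline
\end{tabular}
\end{center}
The sum, with two light families, is $-0.12\mu^2$. If $H^\pm$ is instead given the coefficient $g^2/2$
that follows from $m_{H^\pm}^2=m_A^2+M_W^2$, its entry has magnitude $0.77\mu^2$, still below $\mu^2$.

These numbers change little along the family. By Eq.~(\ref{mlr}), $r$ cancels from the squark and Higgs
masses apart from its small effect on $J_{b,\tau}$. The slepton values of $x$ shift by less than 0.2. No
entry exceeds $\frac14(g^2+g'^2)M_S^2/16\pi^2\le0.53\mu^2$, and over the range (\ref{range}) the sum lies
between $-0.21\mu^2$ and $-0.04\mu^2$.

Among the terms of order $M_Z^2$ or $\mu^2$ times a loop factor, which we have dropped so far, the
largest is the top quark loop $-6y_t^2M_S^2f(x_t)/16\pi^2$. It is at most $0.16\mu^2$, and the total of
such terms is below $0.2\mu^2$. The $\Sigma_d^d$ terms are divided by $\tan^2\beta-1$ and are negligible.
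At tree level,
\begin{equation}
C_{H_d}\simeq\frac{1.27\,M_S^2}{899}=(0.56\text{--}0.88)\,\mu^2 .
\end{equation}
Inserting these values and $M_Z^2/2\le0.2\mu^2$ into Eq.~(\ref{ewsb}), we find
$-0.8\mu^2\lesssim m_{H_u}^2\lesssim0.1\mu^2$. Hence $C_\mu$ is the largest term, and the bound
(\ref{dew}) is saturated. The other minimization condition fixes
$B\simeq m_A^2/(\mu\tan\beta)\sim M_S$, so that the large $\tan\beta$ does not call for a small $B$.

For $\Delta_{HS}$ we note that $m_H=0$ makes $\delta m_{H_{u,d}}^2$ equal to $m_{H_{u,d}}^2$, which we have
just bounded. The RGE for $\mu$ integrates to
\begin{equation}
\frac{\mu^2}{\mu^2(M_{GUT})}=z_2^{-3}z_1^{-1/11}\sqrt{1-\rho}\ \exp\Big(-\int_0^{s_*}(3Y_b+Y_\tau)\,ds\Big)
=1.53\sqrt{1-\rho},
\end{equation}
which lies between 0.976 and 1.024. Thus $\delta\mu^2$ is small, $\mu^2(M_{GUT})$ is the largest of the
$B_i$, and we arrive at Eq.~(\ref{main}).

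\subsection{The Two-Loop Tadpole \label{two}}

Since the one-loop stop terms vanish, the ${\cal O}(\alpha_t\alpha_s)$ tadpole \cite{DS} needs to be
examined. We expand the two-loop potential, Eq.~(28) of ref.~\cite{BGSS}, to first order in $m_t^2$, using
the expansions of the vacuum integral $I(x,y,z)$ in ref.~\cite{Martin2}. With $x_1=x_{U_3}$, $x_2=x_{Q_3}$,
$\gamma=\bar M_3^2/M_S^2$, $f_i=f(x_i)$ and $I_i=I(x_i,\gamma,0)$, the result is
$\sigma^{(2)}=4g_3^2y_t^2\,T/16\pi^2$, where
\begin{eqnarray}
T&=&(1-a)U_1+(1+a)U_2+V_1+V_2-2a\frac{(f_1-f_2)^2}{x_2-x_1}
-8\frac{\bar M_3A_t}{M_S^2}\,\frac{I_1-I_2}{x_1-x_2},\nonumber\\
U_i&=&x_i(12\ln x_i-2\ln^2x_i-16)-2\gamma-4I_i-4(\ln x_i-1)f(\gamma),\\
V_i&=&\frac{2}{x_i-\gamma}\left[2x_iI_i+2f_if(\gamma)-2x_if_i-2\gamma f(\gamma)+(x_i+\gamma)^2\right].
\nonumber
\end{eqnarray}
The function $I(x,y,0)$ is symmetric, and for $x>y$ it is
\begin{eqnarray}
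I(x,y,0)&=&(x-y)\Big[{\rm Li}_2\frac yx-\ln\frac xy\,\ln(x-y)+\frac12\ln^2x-\frac{\pi^2}6\Big]\nonumber\\
&&-\frac52(x+y)+2x\ln x+2y\ln y-x\ln x\ln y .
\end{eqnarray}
As a check, the explicit scale dependence of this term cancels against the QCD running of the one-loop
stop terms and the ${\cal O}(g_3^2y_t^2)$ beta function of $m_{H_u}^2$.

For Eq.~(\ref{sol}) we have $\gamma=1.055$, $I_{1,2}=(-4.717,\,-6.012)$, $U_{1,2}=(-2.27,\,5.63)$ and
$V_{1,2}=(-7.78,\,-19.65)$. These give $T=-23.9$ and $\sigma^{(2)}=-0.35$. At the two ends of the family,
$\gamma=0.78$ and $1.23$, one finds $T=-24.0$ and $-23.2$.

For $M_S=20\mu$ the two-loop term is therefore $-0.9\mu^2$, and Eq.~(\ref{ewsb}) now gives
$0<m_{H_u}^2<0.6\mu^2$. Equation (\ref{main}) continues to hold. It does so even if every light-family
sfermion is counted separately, since the largest such term, from $\tilde d_L$, is $0.76\mu^2$. In
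particular $\mu=350$ GeV gives $\Delta_{EW},\Delta_{HS}<30$ with $m_{\tilde t_1}=4.2$ TeV. For $M_S=25\mu$,
counting the two-loop term raises both measures by a factor of about 1.4.

\subsection{The Higgs Boson Mass}

We match the MSSM onto the SM at $M_S$ with the complete one-loop threshold $\Delta\lambda$ of
ref.~\cite{BGSS}, Eqs.~(9)--(13). At $M_S=5$ TeV the tree level value is
$\frac14(g^2+g'^2)\cos^22\beta=0.1322$. Equation (\ref{null}) fixes $A_t^2/M_S^2=2.18$, and the loop
functions of that reference take the values
$\widetilde F_{1,\dots,5}({\rm e})=(0.851,\,0.680,\,1.295,\,0.585,\,0.752)$. For $\mu=200$ GeV the
contributions to $16\pi^2\Delta\lambda$ are
\begin{center}
\begin{tabular}{|lr|lr|}\hline
stop mixing, order $g_t^4$&$3.75$&other scalar terms&$0.20$\\
stop mixing, order $g_t^2g^2$&$-0.55$&electroweak gauginos and higgsinos&$-0.37$\\
stop logarithms, order $g_t^2g^2$&$-0.17$&$\overline{DR}$ to $\overline{MS}$ conversion&$-0.12$\\\hline
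\end{tabular}
\end{center}
Their sum is 2.74, so that $\lambda(M_S)=0.1495$. Table \ref{tabsm} shows that $m_h=125.2$ GeV corresponds
to 0.1542. Linearizing the RGE for $\lambda$ gives $\partial\lambda(M_S)/\partial m_h=0.0051$ GeV$^{-1}$,
and hence
\begin{equation}
m_h=124.3\pm0.7\pm1\ {\rm GeV}\qquad(M_S=5\ {\rm TeV}).
\end{equation}
The first error comes from $M_t$. The second is an allowance for the omitted higher orders, guided by
ref.~\cite{SusyHD}. Repeating the matching at other scales gives $m_h=123.1$ GeV at $M_S=3.6$ TeV, 125.2
GeV at 6.6 TeV and 126.1 GeV at 8.8 TeV. With $M_t=173.3$ GeV, as used in ref.~\cite{GNS}, these values
rise by about 0.9 GeV.

\subsection{Benchmark Points \label{bench}}

\begin{table}[t]\centering
\begin{tabular}{|l|cccc|}\hline\hline
&Point 1&Point 2&Point 3&Point 4\\\hline
$\mu$ (GeV)&145&200&265&350\\
$M_S$&3.6&5.0&6.6&8.8\\
$\rho$&0.593&0.577&0.564&0.552\\\hline
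$M_1$&12.6&17.3&22.9&30.3\\
$M_2$&7.0&9.6&12.7&16.8\\
$M_3$&2.0&2.6&3.2&3.9\\
$m_L$&3.9&5.7&7.8&10.6\\
$m_R$&0.9&2.1&3.5&5.3\\
$A_0$&$-1.7$&$-2.7$&$-3.9$&$-5.6$\\\hline
$m_{\tilde t_1}$&2.2&3.0&4.0&5.3\\
$m_{\tilde t_2},\ m_{\widetilde W},\ m_{\widetilde B}$&6.0&8.2&10.9&14.4\\
$m_{\tilde b_1}$&3.2&4.4&5.8&7.6\\
$m_{\tilde g}$&4.0&5.1&6.3&7.7\\
$m_{\tilde\tau_1}$&4.3&6.2&8.4&11.4\\
$m_A$&4.1&5.6&7.4&9.8\\
$m_h$ (GeV)&123.1&124.3&125.2&126.1\\\hline
$\Delta_{EW}$&5.1&9.6&16.9&29.5\\
$\Delta_{HS}$&5.2&9.7&16.7&28.8\\\hline\hline
\end{tabular}
\caption{Benchmark points with $M_S=25\mu$, $\tan\beta=30$ and $m_H=0$. Masses are in TeV unless
indicated, and the superpartner masses are running masses at $M_S$. The two measures are those of
Eqs.~(\ref{dew}) and (\ref{dhs}), without the two-loop term.}
\label{tab1}
\end{table}

Table \ref{tab1} lists four members of the family. The colored superpartners and heavy Higgs bosons are
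all well beyond the LHC limits \cite{ATLASrev}. The usual condition against charge and color breaking,
$A_t^2<3(m_{Q_3}^2+m_{U_3}^2)$, holds by a factor of four.

The lightest superpartners are nearly pure higgsinos, with
$m_{\tilde\chi_2^0}-m_{\tilde\chi_1^0}\simeq M_Z^2/\bar M_2=0.6$--$1.4$ GeV. Searches for such states reach
at most about 200 GeV \cite{ATLAShiggsino}, so they do not exclude Points 2--4. Point 1 improves on both
values of ref.~\cite{SUGRA19}, with a stop 2.5 times heavier. However, it lies at the edge of the Higgs
mass window and within the mass range probed by these searches, and we do not claim that it survives them.

We have only estimated the indirect constraints, by scaling from the second benchmark point of
ref.~\cite{GNS}. The stop--higgsino contribution to $b\to s\gamma$ scales roughly as
$\mu A_t\tan\beta/M_S^4$, and is several times smaller at our Point 2 than it is there. The spin
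independent cross section scales as $(g^2/\bar M_2+g'^2/\bar M_1)^2$, which gives about
$2\times10^{-11}$ pb. Thermal higgsinos then make up about 7\% of the dark matter, and the rescaled cross
section is below the LZ limit \cite{LZ}.

Two limitations should be stated. First, the SSB terms were evolved at one loop. We have solved five
conditions for the five ratios in Eq.~(\ref{sol}), and the solution is non-degenerate, so small
corrections to the RGEs displace it without removing it. We have not computed the two-loop displacement.
It could change the sign of the small parameter $m_R^2$, and the GUT scale entries of Table \ref{tab1}
would have to be readjusted before use in a two-loop code.

Second, as in refs.~\cite{GNS,SUGRA19}, a small $\Delta_{HS}$ presupposes that the ratios of the SSB terms
are fixed by an underlying theory, which we do not supply. Varying $M_3$ alone in Eq.~(\ref{master}) gives
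$\partial m_{H_u}^2/\partial\ln M_3\simeq-0.18M_2^2$. If $M_3$ is regarded as independent, the
Barbieri--Giudice sensitivity \cite{BG} of Point 2 is thus about $4\times10^3$.

\section{Conclusion \label{conclusions}}

We have constructed solutions of the 4-2-2 model for which $\Delta_{EW}$ and $\Delta_{HS}$ are both set by
the $\mu$ term alone. At a given $\mu$ no model that reduces to the MSSM can have a smaller $\Delta_{EW}$,
and the same holds for $\Delta_{HS}$ at a given $\mu(M_{GUT})$. The solutions have vanishing Higgs soft
masses at $M_{GUT}$, $M_1/M_2=1.8$, $M_2/M_3\approx3.5$--$4.4$ and $m_L>m_R$. At low energy the wino, the
bino and the heavier stop are degenerate and about 2.7 times heavier than the light stop.

Both measures are below 10 for a 3 TeV stop and a 5 TeV gluino, with a Higgs mass consistent with
experiment. They remain below 30 for a light stop of 5.3 TeV, or 4.2 TeV when the two-loop QCD tadpole is
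counted. The upper bound of 3--3.5 TeV found in scans is therefore not a general consequence of
$\Delta_{EW}<30$, even when $\Delta_{HS}<30$ is imposed as well. This class of models can be tested by
searching for higgsinos lighter than 350 GeV with mass splittings of about 1 GeV.

\begin{thebibliography}{99}

\bibitem{higgs} ATLAS Collaboration, arXiv:1207.7214; CMS Collaboration, arXiv:1207.7235.

\bibitem{ATLASrev} ATLAS Collaboration, arXiv:2403.02455.

\bibitem{Baer:2012mv} H.~Baer, V.~Barger, P.~Huang, D.~Mickelson, A.~Mustafayev and X.~Tata,
arXiv:1210.3019.

\bibitem{RNS1} H.~Baer, V.~Barger, P.~Huang, A.~Mustafayev and X.~Tata, arXiv:1207.3343.

\bibitem{RNS2} H.~Baer, V.~Barger, P.~Huang, D.~Mickelson, A.~Mustafayev and X.~Tata, arXiv:1212.2655.

\bibitem{nugm} G.~L.~Kane and S.~F.~King, Phys.\ Lett.\ B {\bf 451}, 113 (1999);
H.~Abe, T.~Kobayashi and Y.~Omura, hep-ph/0703044; S.~P.~Martin, hep-ph/0703097;
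I.~Gogoladze, M.~U.~Rehman and Q.~Shafi, arXiv:0907.0728; D.~Horton and G.~G.~Ross, arXiv:0908.0857;
T.~T.~Yanagida and N.~Yokozaki, arXiv:1301.1137.

\bibitem{GNS} I.~Gogoladze, F.~Nasir and Q.~Shafi, arXiv:1212.2593.

\bibitem{PS} J.~C.~Pati and A.~Salam, Phys.\ Rev.\ D {\bf 10}, 275 (1974).

\bibitem{GNS2} I.~Gogoladze, F.~Nasir and Q.~Shafi, arXiv:1306.5699.

\bibitem{SUGRA19} H.~Baer, V.~Barger and M.~Padeffke-Kirkland, arXiv:1304.6732.

\bibitem{bounds} H.~Baer, V.~Barger and M.~Savoy, arXiv:1509.02929; H.~Baer {\it et al.},
arXiv:1808.04844.

\bibitem{DEW} H.~Baer, V.~Barger and D.~Martinez, arXiv:2111.03096.

\bibitem{AtoZ} A.~S.~Belyaev {\it et al.}, arXiv:1605.02072.

\bibitem{primer} S.~P.~Martin, hep-ph/9709356.

\bibitem{analytic} L.~E.~Ib\'a\~nez and C.~L\'opez, Nucl.\ Phys.\ B {\bf 233}, 511 (1984);
D.~Kazakov and G.~Moultaka, hep-ph/9912271.

\bibitem{Antusch} S.~Antusch, K.~Hinze and S.~Saad, arXiv:2510.01312.

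\bibitem{Buttazzo} D.~Buttazzo {\it et al.}, arXiv:1307.3536.

\bibitem{BGSS} E.~Bagnaschi, G.~F.~Giudice, P.~Slavich and A.~Strumia, arXiv:1407.4081.

\bibitem{DS} A.~Dedes and P.~Slavich, hep-ph/0212132.

\bibitem{Martin2} S.~P.~Martin, hep-ph/0111209.

\bibitem{SusyHD} J.~Pardo Vega and G.~Villadoro, arXiv:1504.05200.

\bibitem{ATLAShiggsino} ATLAS Collaboration, arXiv:2401.14046 and arXiv:2511.20042;
CMS Collaboration, arXiv:2511.16394.

\bibitem{LZ} LZ Collaboration, arXiv:2410.17036.

\bibitem{BG} R.~Barbieri and G.~F.~Giudice, Nucl.\ Phys.\ B {\bf 306}, 63 (1988).

\end{thebibliography}

\end{document}
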